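\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\uH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\setminus}
\newcommand{\id}{{\rm id}}
\newcommand{\eproof}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\title{\bf Ward identities for conformal restriction measures\\
through a single change of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Doyon, Riva and Cardy that
the spin-2 Fourier components of certain hitting probabilities of a
conformal restriction measure obey the Ward identities of Conformal
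Field Theory at $c=0$. One change of coordinates treats all
insertions at once and turns the Fourier component into a mixed
derivative. The Ward identities then follow from the chain rule. The
smoothness that was previously assumed is deduced from the positivity
of probabilities, so that the result is unconditional for SLE$_{8/3}$.
\end{abstract}

\section{Introduction}

In two-dimensional Conformal Field Theory (CFT), the stress-energy
tensor $T$ is characterized by its Ward identities \cite{BPZ}.
Schramm-Loewner Evolution (SLE) \cite{schramm} and conformal
restriction measures \cite{LSW} describe the same critical systems by
random sets, and one may ask which events play the role of $T$. On
the boundary, Friedrich and Werner \cite{FW} showed that it is the
event of meeting a short slit. In the bulk, Doyon, Riva and Cardy
\cite{DRC} found that one must rotate a small shape and extract the
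second Fourier component of the probability of meeting it. Under
smoothness assumptions, they proved the Ward identities for any number
of such insertions.

Their proof adds one insertion at a time. The first requires an
expansion of conditional probabilities and a bookkeeping of their
Fourier modes. The others require a transformation law for the
insertions already made, which is obtained by introducing functional
derivatives along the boundaries of holes and matching the poles and
cuts of two analytic functions. Doyon later extended the method to
conformal loop ensembles, for one insertion and under a
differentiability hypothesis \cite{D1}, and to multiple insertions in
an axiomatic setting, using a vertex operator algebra of conformal
derivatives \cite{D2}. A direct treatment of two shapes by one map is
proposed in \cite[Appendix C]{DRC}, but is left incomplete because the
map is not known explicitly.

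Here we carry out such a treatment for any number of shapes. No
formula for the map is needed, because its Beltrami coefficient is a
sum of explicit terms, one for each shape. This gives a single
generating function whose mixed derivatives are the correlation
functions. Conditional probabilities, functional derivatives and the
separate transformation law all disappear, and the sizes of the shapes
may tend to zero jointly, at unrelated rates. We also prove the
required smoothness instead of assuming it. The reason for it is
simple: a finite difference of order $m$ in the moduli is the
probability of an event on which the random set meets $m$ boundary
slits, and is therefore small. The outside tools are two classical
theorems, those of Ahlfors--Bers and of Koebe.

Several ingredients are borrowed. The singular maps (\ref{g}), and the
idea of comparing a rotating shape with a fixed one, are those of
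\cite{DRC}; the maps are Schiffer's interior variations \cite{SS}.
Viewing $T$ as the response to a change of complex structure is
standard in physics \cite{EO}, and Beltrami coefficients have been used
in this way for SLE loop measures \cite{GQW,BJ}. The estimate on
boundary slits comes from \cite{FW}, and the deformation of circle
domains by reflection from \cite{sibner}. That vector fields with
poles at auxiliary points move all the moduli is the principle of
Virasoro uniformization \cite{K}. Smoothness results for SLE itself
were obtained by other methods in \cite{bauer,dubedat}; our argument
is closer in spirit to Bernstein's theorem on completely monotone
functions.

Section \ref{sectresult} states the theorem. Section \ref{sectward}
derives it from a regularity statement, which takes the place of the
assumptions of \cite{DRC} and is proved in Section \ref{sectreg}.
Section \ref{sectconcl} contains the CFT interpretation and our
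conclusions.

\section{Assumptions and main result}\label{sectresult}

Let $K$ be a random connected subset of the upper half plane $\uH$,
relatively closed as in \cite{LSW}, with $0$ and $\infty$ in its
closure. Fix distinct points $w_1,\ldots,w_k,z_1,\ldots,z_l$ of $\uH$.
To each $z_i$ attach one of three \emph{indicator events}: $z_i$ lies
to the left of $K$, to its right, or in its filling. We write
$P(\Omega;z)$ for the probability that $K\subset\Omega$ and that all
$l$ indicator events occur, and $P(z)=P(\uH;z)$. Closed disks are
denoted by $B(w,r)$.

Conformal restriction with exponent $h$ is understood in the same form
as in \cite[Section 4.1]{DRC}, where it is quoted from
\cite{LSW,nonsc}. Let $\Omega,\Omega'\subset\uH$ be finitely connected
domains which agree with $\uH$ near $0$ and $\infty$, and let
$G:\Omega\to\Omega'$ be conformal, with $G(0)=0$ and
$G(\zeta)\sim\zeta$ at $\infty$. Then
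$P(K\subset\Omega)=G'(0)^hP(K\subset\Omega')$, and $G$ maps the law of
$K$ given $K\subset\Omega$ to its law given $K\subset\Omega'$. Since
$G$ preserves indicator events,
\begin{equation}\label{R}
P(\Omega;z)=G'(0)^h\,P(\Omega';G(z)).
\end{equation}
Apart from (\ref{R}), we need only the following.

\begin{assump}\label{assump}
For every $w\in\uH$, we have $P(w\in K)=0$.
\end{assump}

This is implied by Point 3 of \cite[Assumptions 2.1]{DRC}, according
to which the probability of meeting a slit tends to zero with its
length. Points 1 and 2, on differentiability, will not be used. For
SLE$_{8/3}$, Assumption \ref{assump} is known \cite{RS}.

We now recall the shapes. Put
\begin{equation}\label{g}
v_w(\zeta)=\frac1{w-\zeta}-\frac1w,\qquad
g_j=\id+t_j\,v_{w_j}+\bar t_j\,v_{\bar w_j},\qquad
t_j=\frac{\ep_j^2e^{2i\theta_j}}{16}.
\end{equation}
By a \emph{hole} we mean a compact connected set, not a point, with
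connected complement. Let $A_j=w_j+\ep_j(D_j-w_j)$, where $D_j$ is any
fixed hole such that $g_j$ maps $\uH\bs A_j$ conformally into $\uH$
for all $\theta_j$ and all small $\ep_j$. The shape $E_j$ is defined by
\[
g_j(\uH\bs A_j)=\uH\bs E_j .
\]
For instance, $D_j=B(w_j,b/4)$ with $b>1$ gives a slightly deformed
ellipse, which rotates with $\theta_j$. The quantities of interest,
called $Q^{(k,l)}_{2,\ldots,2}$ in \cite{DRC}, are $Q^{(0,l)}=P(z)$ and
\begin{equation}\label{Q}
Q^{(k,l)}=\lim_{\ep_1,\ldots,\ep_k\to0}\int_{[0,2\pi]^k}
\prod_{j=1}^k\frac{8\,e^{-2i\theta_j}\,d\theta_j}{\pi\ep_j^2}\;
P(K\cap E_j\ne\emptyset\mbox{ for all }j,\ z_1,\ldots,z_l),
\end{equation}
where $z_1,\ldots,z_l$ stand for the indicator events.

\begin{theorem}\label{main}
For a conformal restriction measure with exponent $h$ satisfying
Assumption \ref{assump}, the function $P(z)$ is smooth, the joint
limit (\ref{Q}) exists for all $k$ and $l$, and
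\begin{equation}\label{ward}
Q^{(k+1,l)}={\cal L}_{k+1}\,Q^{(k,l)}\qquad(k,l\ge0),
\end{equation}
where
\begin{align*}
{\cal L}_m=\frac h{w_m^2}
&+\sum_{j<m}\left[\Big(\frac1{w_m-w_j}-\frac1{w_m}\Big)\p_{w_j}
 +\frac2{(w_m-w_j)^2}\right]\\
&+\sum_{i=1}^l\left[\Big(\frac1{w_m-z_i}-\frac1{w_m}\Big)\p_{z_i}
 +\Big(\frac1{w_m-\bar z_i}-\frac1{w_m}\Big)\p_{\bar z_i}\right].
\end{align*}
In particular, $Q^{(k,l)}$ is a rational function of $w_1,\ldots,w_k$.
\end{theorem}

This contains \cite[Theorem 2.1]{DRC}.

\section{The Ward identities from conformal restriction}\label{sectward}

\subsection{The change of coordinates}\label{sectcoord}

We use the Ahlfors--Bers theorem in the following form (\cite{AB},
\cite[Chapter V]{ahlfors}). Let $\mu\in L^\infty(\C)$ be supported in
a fixed disk and have small norm. There is a unique quasiconformal
homeomorphism $f^\mu$ of $\C$ with $\bar\p f^\mu=\mu\,\p f^\mu$,
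$f^\mu(0)=0$ and $f^\mu(\zeta)=\zeta+O(1)$. As a continuous function
on any given disk, it is the sum of a norm-convergent power series in
$\mu$, which begins with
\begin{equation}\label{series}
f^\mu(\zeta)=\zeta-\frac1\pi\int\mu(\eta)\,v_\eta(\zeta)\,d^2\eta
+O(\|\mu\|_\infty^2).
\end{equation}
If such coefficients converge almost everywhere, the maps converge
locally uniformly.

Choose $\rho$ so that the disks of radius $4\rho$ about $0$, the $w_j$,
the $z_i$ and their complex conjugates are disjoint. Let $\beta$ be a
smooth function equal to $1$ on $[0,2\rho]$ and to $0$ on
$[3\rho,\infty)$. Regard $t=(t_1,\ldots,t_k)$ as a small free
parameter in $\C^k$, and patch the maps $g_j$ together:
\begin{equation}\label{psi}
\psi_t=\id+\sum_j\beta_j\,(g_j-\id),\qquad
\beta_j(\zeta)=\beta(|\zeta-w_j|)+\beta(|\zeta-\bar w_j|).
\end{equation}
Let $\mu_t=\bar\p\psi_t/\p\psi_t$ on the annuli of radii $2\rho$ and
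$3\rho$ about the $w_j$ and $\bar w_j$, and $\mu_t=0$ elsewhere. Our
change of coordinates is
\[
f_t=f^{\mu_t}.
\]
It depends smoothly on $t$, and not on the holes. By uniqueness it
commutes with complex conjugation, so it preserves $\uH$. Below,
$\p_{t_j}$ is the Wirtinger derivative.

\begin{lemma}[Schiffer variation]\label{var}
Let $f=f_t|_{t_j=0}$, the other parameters being arbitrary and small.
Outside $B(w_j,3\rho)\cup B(\bar w_j,3\rho)$,
\[
-\p_{t_j}f_t\big|_{t_j=0}=f'(w_j)^2\;v_{f(w_j)}\circ f .
\]
\end{lemma}

\noindent\emph{Proof.} The map $f$ is conformal on these two disks.
Hence $f_t\circ f^{-1}=f^\nu$, where $\nu\circ f$ equals
$\mu_tf'/\overline{f'}$ on the two disks and vanishes elsewhere. At
$t_j=0$ we have $\p_{t_j}\mu_t=v_{w_j}\bar\p\beta_j$. So
(\ref{series}) and a change of variable give
\[
-\p_{t_j}f_t(\zeta)\big|_{t_j=0}
=\frac1\pi\int v_{w_j}\,\bar\p(\beta_jq)\,d^2\eta,
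\qquad q(\eta)=f'(\eta)^2\,v_{f(\eta)}(f(\zeta)),
\]
the function $q$ being holomorphic on the two disks. By the
Cauchy--Pompeiu formula, the right-hand side is $q(w_j)$. \eproof

For a union of holes $A=A_1\cup\cdots\cup A_k$, we write $A\to w$ when
each $A_j$ shrinks to $w_j$, with arbitrary shapes and rates. Define
\begin{equation}\label{Z}
Z_A(t)=f_t'(0)^h\,P\big(\uH\bs f_t(A);f_t(z)\big),\qquad
Z(t)=f_t'(0)^h\,P(f_t(z)).
\end{equation}
The regularity that we need says that shrinking the holes commutes
with differentiation.

\begin{propo}\label{reg}
The function $P(z)$ is smooth. For each $n$ there is a neighborhood of
$t=0$ on which $Z_A$ is $C^n$ for $A$ close to $w$, and on which
$Z_A\to Z$ in $C^n$ as $A\to w$.
\end{propo}

We show first how the theorem follows.

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: from meeting to avoiding.} In (\ref{Q}), write the
indicator function of $K\cap E_j\neq\emptyset$ as $1$ minus that of
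$K\cap E_j=\emptyset$, and expand the product. A term in which some
$E_j$ is absent does not depend on $\theta_j$, and integrates to zero.
We may thus replace the probability in (\ref{Q}) by
$(-1)^kP(\uH\bs\bigcup E_j;z)$.

\medskip\noindent\emph{Step 2: all shapes at once.} For small $t$, the
map $\psi_t$ is $C^1$-close to the identity outside the disks
$B(w_j,2\rho)$ in $\uH$, and equals $g_j$ on them. It is therefore a
diffeomorphism from $\uH\bs A$ onto $\uH\bs\bigcup E_j$. Since $f_t$
has the same Beltrami coefficient, $f_t\circ\psi_t^{-1}$ maps
$\uH\bs\bigcup E_j$ conformally onto $\uH\bs f_t(A)$. This map equals
$f_t$ near $0$, $\infty$ and the $z_i$, so (\ref{R}) gives
\begin{equation}\label{straight}
P\Big(\uH\bs\bigcup E_j;z\Big)=Z_A(t).
\end{equation}
The angles now enter only through $t$.

\medskip\noindent\emph{Step 3: the limit.} For a $C^1$ function $Y$ of
one complex variable $t$, Stokes' formula reads
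\[
\frac8{\pi\ep^2}\int_0^{2\pi}e^{-2i\theta}\,
Y\Big(\frac{\ep^2e^{2i\theta}}{16}\Big)\,d\theta
=\mbox{mean of $\p_tY$ over the disk }|t|\le\frac{\ep^2}{16}.
\]
The integral in (\ref{Q}) is thus exactly the mean of
$(-1)^k\p_{t_1}\cdots\p_{t_k}Z_A$ over the polydisk
$|t_j|\le\ep_j^2/16$. By Proposition \ref{reg}, the joint limit exists
and
\begin{equation}\label{gen}
Q^{(k,l)}=(-1)^k\,\p_{t_1}\cdots\p_{t_k}Z(0).
\end{equation}

\medskip\noindent\emph{Step 4: the chain rule.} For a smooth function
$Y(w_1,\ldots,w_m,z)$, holomorphic in the $w_j$, put
\[
f^*Y=f'(0)^h\prod_{j\le m}f'(w_j)^2\;
Y\big(f(w_1),\ldots,f(w_m),f(z)\big).
\]
Let $f_{[m]}$ be $f_t$ with $t_1=\cdots=t_m=0$. For $m<k$, write
$f=f_{[m+1]}$ and $\omega=f(w_{m+1})$, and apply $-\p_{t_{m+1}}$ at
$t_{m+1}=0$ to $f_{[m]}^*Y$. By Lemma \ref{var}, up to the common
factor $f'(w_{m+1})^2$, this has two effects:
\begin{itemize}
\item the arguments $f(w_j)$, $f(z_i)$ and
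$\overline{f(z_i)}=f(\bar z_i)$ move along the vector field $v_\omega$;
\item $\log f'(0)$ varies by $\omega^{-2}$, and $\log f'(w_j)$ by
$(\omega-f(w_j))^{-2}$.
\end{itemize}
These are the terms of ${\cal L}_{m+1}$, so that
\[
-\p_{t_{m+1}}\big(f_{[m]}^*Y\big)\Big|_{t_{m+1}=0}
=f_{[m+1]}^*\big({\cal L}_{m+1}Y\big).
\]
The function ${\cal L}_{m+1}Y$ is again smooth and holomorphic in the
$w_j$. Starting from $Z=f_{[0]}^*P$ and ending at $f_{[k]}=\id$, we
turn (\ref{gen}) into
\[
Q^{(k,l)}={\cal L}_k\cdots{\cal L}_1P(z),
\]
which is (\ref{ward}). \eproof

\section{Regularity from conformal restriction}\label{sectreg}

We prove Proposition \ref{reg} by reducing it to round holes, for which
it follows from positivity. For $r\in(0,\infty)^k$, let
\[
F_r(u)=P\Big(\uH\bs\bigcup_jB(p_j,r_je^{\lambda_j});\,y\Big),\qquad
u=(p,\lambda,y)\in\C^k\times\R^k\times\C^l=\R^N,
\]
where $N=3k+2l$ and $u$ is near $u_0=(w,0,z)$.

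\subsection{Round holes}

Koebe's theorem \cite[Chapter V]{goluzin} states that a finitely
connected domain without point boundary components is conformally
equivalent to a \emph{circle domain}, the complement in the sphere of
disjoint closed round disks. It also states that every conformal map
between two such circle domains is a M\"obius transformation.

We shall use it for two families of coefficients. Let then
$\mu_a(\zeta)$ be smooth in $\zeta$ and in a small real vector $a$,
with $\mu_0=0$ and $\mu_a(\bar\zeta)=\overline{\mu_a(\zeta)}$. Suppose
that it vanishes outside a fixed disk and within $2\rho$ of $0$ and of
the $w_j$. Put $f_a=f^{\mu_a}$ and define $Z_A(a)$ as in (\ref{Z}).

\begin{lemma}\label{round}
For $A$ close to $w$, we have
\[
Z_A(a)=J_A(a)\,F_r(M_A(a)),
\]
where $r$ depends only on $A$, and $J_A$, $M_A$ are smooth. As
$A\to w$, we have $r\to0$, and $J_A$, $M_A$ converge with all their
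derivatives, uniformly near $a=0$, to
\[
J(a)=f_a'(0)^h,\qquad
M(a)=\big(f_a(w_j),\ \log|f_a'(w_j)|,\ f_a(z_i)\big)_{j,i}.
\]
\end{lemma}

\noindent\emph{Proof.} Let $\chi$ map $\uH\bs A$ conformally onto a
circle domain $\Omega=\uH\bs\bigcup B(p_j,r_j)$, with $\chi(0)=0$ and
$\chi(\zeta)\sim\zeta$, and extend it by reflection in $\R$. These
normalized univalent maps form a normal family. Any limit as $A\to w$
is univalent off finitely many points, hence is the identity. Thus
$\chi\to\id$ away from the $w_j$ and $\bar w_j$, and so $p_j\to w_j$
and $r\to0$.

Transport $\mu_a$ to $\Omega$ by $\chi$. Then transport it to the
pairwise disjoint images of $\Omega$ under the group generated by
complex conjugation and the reflections $\sigma_j$ in the circles
$\p B(p_j,r_j)$. Extend the result by zero, call it $\nu_a$, and put
$f=f^{\nu_a}$. As $\nu_a$ is invariant, $f$ preserves $\uH$ and
$f\sigma_jf^{-1}$ is an anticonformal involution with fixed points,
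hence a reflection in a circle. So $f$ maps $B(p_j,r_j)$ onto a round
disk, with center $f\sigma_jf^{-1}(\infty)=f(p_j)$. Its radius is
$r_je^{\lambda_j}$, where
\begin{equation}\label{radius}
\lambda_j=\frac1{2\pi}\int_0^{2\pi}
\log\left|\frac{f(p_j+\rho e^{i\alpha})-f(p_j)}{\rho}\right|d\alpha .
\end{equation}
Indeed, $(f(\zeta)-f(p_j))/(\zeta-p_j)$ has a holomorphic logarithm in
$r_j<|\zeta-p_j|<\rho$, whose real part has the same mean on both
boundary circles. Applying (\ref{R}) to the conformal map
$f\circ\chi\circ f_a^{-1}$ gives the stated formula, with
\[
J_A=\big[f'(0)\chi'(0)\big]^h,\qquad
M_A=\big(f(p_j),\ \lambda_j,\ f(\chi(z_i))\big)_{j,i}.
\]

The operation $\mu_a\mapsto\nu_a$ is real-linear and preserves the
$L^\infty$ norm, and the supports stay in a fixed disk. By the
Ahlfors--Bers theorem, each $a$-derivative of $f^{\nu_a}$ is therefore
bounded on compact sets, uniformly in $A$. Moreover $\nu_a\to\mu_a$
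almost everywhere, so $f^{\nu_a}\to f_a$ locally uniformly. Because of
the bounds, all $a$-derivatives converge as well. The convergence of
$J_A$ follows by Cauchy's formula at $0$. That of $M_A$ follows from
(\ref{radius}), whose limit is $\log|f_a'(w_j)|$ by the mean value
property. \eproof

\subsection{Boundary slits}

\begin{lemma}\label{smooth}
For each $n\ge1$ there is a neighborhood of $u_0$ on which $F_r$ is
$C^{n-1}$ for small $r$, and on which $F_r(u)\to P(y)$ in $C^{n-1}$ as
$r\to0$.
\end{lemma}

\noindent\emph{Proof.} Since $K$ is closed, Assumption \ref{assump}
gives $F_r(u)\to P(y)$ pointwise. By the Arzel\`a--Ascoli theorem, it
suffices to show that near $u_0$ the function $F_r$ is continuous and
its distributional derivatives up to order $n$ are bounded, uniformly
for small $r$.

\medskip\noindent\emph{Choice of the slits.} For real $x\ne0$, let
\[
V(x)=\big(v_x(w_j),\ {\rm Re}\,v_x'(w_j),\ v_x(z_i)\big)_{j,i}\in\R^N .
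\]
A nonzero real linear form evaluated on $V(x)$ is a rational function
of $x$. It is not identically zero, because its coefficients can be
read off from its poles at the $w_j$ and $z_i$. Hence the $V(x)$ span
$\R^N$ when $x$ ranges over any infinite set. We can thus choose
disjoint sets $X_1,\ldots,X_n\subset\R\bs\{0\}$ such that each family
$(V(x))_{x\in X_m}$ is a basis.

For $s=(s_x)_{x\in\bigcup X_m}$ with $s_x\ge0$, let $H(u,s)$ be the
probability of the event defining $F_r(u)$, with the further condition
that $K$ avoid the slits $[x,x+i\sqrt{2s_x}]$. To compute it, take
$A=\bigcup B(w_j,r_j)$ and $a=(u-u_0,s)$. Repeat the patching
(\ref{psi}), with a smaller $\rho$ if necessary, using the maps
\[
p_j+e^{\lambda_j}(\zeta-w_j),\qquad \zeta+y_i-z_i,\qquad
x+(\zeta-x)\sqrt{1-2s_x/(\zeta-x)^2}
\]
near $w_j$, $z_i$ and $x$ respectively, and their mirror images. On the
annuli these maps are smooth in $a$, for either sign of $s_x$, so
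Lemma \ref{round} applies. For $s\ge0$, the patched map $\psi_a$ sends
$\uH\bs A$ onto the complement of the disks and slits, and $z$ to $y$.
As in (\ref{straight}), we obtain
\begin{equation}\label{H}
H(u,s)=Z_A(a)=J_A(u,s)\,F_r(M_A(u,s)).
\end{equation}
Here $\chi=\id$. For $s=0$, the normalized conformal map
$f^{\nu_a}\circ\psi_a^{-1}$ relates two circle domains, hence is the
identity. Therefore $J_A(u,0)=1$ and $M_A(u,0)=u$.

Consider the vector fields $W_x(u)=\p_{s_x}M_A(u,0)$. If $u=u_0$ and
only $s_x$ is nonzero, then away from $x$ the map $f_a$ is the slit
map $\sqrt{(\zeta-x)^2+2s_x}+{\rm const}$, whose $s_x$-derivative at
$0$ is $-v_x$. Hence $\p_{s_x}M(u_0,0)=-V(x)$. By Lemma \ref{round},
on a fixed neighborhood $U$ of $u_0$ and for all small $r$, each family
$(W_x)_{x\in X_m}$ is a basis, with uniformly bounded inverse matrix.

\medskip\noindent\emph{Positivity.} Take $m\le n$ and
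$x_1\in X_1,\ldots,x_m\in X_m$, and set the other $s_x$ to zero. Write
$\Delta_xH=H|_{s_x=0}-H|_{s_x=\tau}$. By inclusion-exclusion,
$\Delta_{x_1}\cdots\Delta_{x_m}H$ is the probability that the event
defining $F_r(u)$ occurs and that $K$ meets all $m$ slits. Hence
\begin{equation}\label{pos}
0\le\Delta_{x_1}\cdots\Delta_{x_m}H
\le P(K\mbox{ meets the $m$ slits})\le C\tau^m,
\end{equation}
with $C$ independent of $r$ and $u$. The last bound holds because this
probability is the same finite difference of
$P(K\mbox{ avoids the slits})=J(u_0,s)$, a smooth function of $s$.

Divide (\ref{pos}) by $\tau^m$ and let $\tau\to0$. The right-hand side
of (\ref{H}) is a distribution in $u$ which depends smoothly on $s$,
since the change of variables $u\mapsto M_A(u,s)$ moves all dependence
on $s$ onto the test function. The chain rule therefore gives, in the
sense of distributions on $U$,
\[
\Big|\,d^mF_r(W_{x_1},\ldots,W_{x_m})
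+\mbox{terms of order less than $m$ in }F_r\,\Big|\le C .
\]
The coefficients of the lower-order terms are smooth and uniformly
bounded, by Lemma \ref{round}. Each $W_{x_i}$ runs through a basis,
and $0\le F_r\le1$. By induction on $m$, all derivatives of $F_r$ up
to order $n$ are bounded on $U$, uniformly in $r$.

\medskip\noindent\emph{Continuity.} In particular, $F_r$ agrees almost
everywhere with a continuous function $\tilde F_r$. Fix $u\in U$ and
let $s\ge0$ be supported on $X_1$. A union bound gives
$|H(u,s)-H(u,0)|\le C|s|$, so $F_r(M_A(u,s))\to F_r(u)$ as $s\to0$.
Since $s\mapsto M_A(u,s)$ is a local diffeomorphism, we can take this
limit through points at which $F_r=\tilde F_r$. Thus
$F_r(u)=\tilde F_r(u)$. \eproof

\noindent\emph{Proof of Proposition \ref{reg}.} As $n$ and $z$ are
arbitrary, Lemma \ref{smooth} shows that $P(z)$ is smooth. Apply Lemma
\ref{round} to the family $\mu_t$ of Section \ref{sectcoord}. Since
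$M(0)=u_0$, the two lemmas show that $Z_A=J_A\cdot(F_r\circ M_A)$
converges in $C^n$, near $t=0$, to $f_t'(0)^hP(f_t(z))=Z(t)$. \eproof

\section{CFT interpretation and conclusions}\label{sectconcl}

Equation (\ref{ward}) is the Ward identity at $c=0$ for insertions of
$T(w_j)$, in the presence of boundary fields of weight $h$ at $0$ and
$\infty$ and of dimensionless fields at the $z_i$. For example,
\[
Q^{(1,0)}=\frac h{w_1^2},\qquad
Q^{(2,0)}=\frac{h^2}{w_1^2w_2^2}+\frac{2h}{w_1w_2(w_1-w_2)^2},
\]
in agreement with \cite[Appendix C]{DRC}. In this language, $Z(t)$ is
the partition function, with the fields at the $z_i$ inserted, for the
complex structure $\mu_t$. Formula (\ref{gen}) identifies the rotating
shape with the response to a change of this structure.

The proof used nothing about the holes $A_j$ except that they shrink,
do not depend on the angles, and leave a domain on which $g_j$ is
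conformal. Assumption \ref{assump} cannot be dropped when $h\ne0$.
Indeed, for $k=1$ and $l=0$, equation (\ref{R}) gives
$P(K\cap E_1=\emptyset)=g_1'(0)^{-h}P(K\cap A_1=\emptyset)$, and hence
$Q^{(1,0)}=h\,P(w_1\notin K)/w_1^2$. The bulk Ward identities thus hold
for such a measure exactly when it almost surely misses each given
point.

\end{document}
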